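# Short proofs of Bryant's Kähler and generality theorems for constant flag curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryant proved that the space of geodesics of a Finsler $(n+1)$-manifold of flag curvature $1$ is Kähler. He also showed that such metrics correspond to torsion-free $S^1\cdot GL(n,\mathbb R)$-structures, which depend on $n(n+1)$ functions of $n+1$ variables. We prove these results without Finsler connections, the second Bianchi identity or the Cartan–Kähler theorem. The Kähler theorem follows by evaluating a polynomial identity at $i$. The generality theorem follows from one fixed-point equation, in which the arbitrary functions appear explicitly.

## 1. Statements and previous work

Let $\Sigma^{2n+1}$ be the unit tangent bundle of a Finsler manifold $M^{n+1}$, or a generalized Finsler structure (§2). It carries the Hilbert contact form $\alpha$, the Reeb field $E$, and the distribution $V$ tangent to the fibres over $M$. Put $\Omega=-d\alpha$. The structure is *geodesically simple* if the orbits of $E$ form a manifold $Q^{2n}$ and the projection $\ell:\Sigma\to Q$ is a submersion. Then $\Omega$ descends to $Q$.

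**Theorem A** ([2, Theorem 1]). *If $\Sigma$ is geodesically simple and has flag curvature $1$, then $Q$ has a canonical Kähler metric with Kähler form $\Omega$. An orientation of $V$ determines an immersion of $\Sigma$, over $Q$, into the unit canonical bundle of $Q$.*

The orientation is implicit in [2]. Without it, the immersion is defined only up to sign.

From now on, except in §2, let $n\ge2$ and $G=S^1\cdot GL(n,\mathbb R)$. A $G$-structure on $Q^{2n}$ is given locally by a $\mathbb C^n$-valued coframe $\eta$, up to $G$. Equivalently, it is given by the circle of tangent $n$-planes
$$P_t=\ker\operatorname{Re}(e^{-it}\eta).$$
It is *torsion-free* if
$$d\eta=-(ia+\phi)\wedge\eta \tag{1}$$
for a real $1$-form $a$ and a real matrix of $1$-forms $\phi$. It is *integrable* if each plane $P_t$, at each point, is tangent to an $n$-manifold all of whose tangent planes are of this kind.

**Theorem B** ([2, §3.4, Corollary 1, Theorem 5]).

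1. *A torsion-free $G$-structure has a unique connection $(a,\phi)$. It is integrable if and only if $da$ vanishes on every $P_t$. This is automatic for $n\ge3$.*
2. *In Theorem A, the planes $d\ell(V)$ belong to an integrable torsion-free $G$-structure with $-da=\Omega$.*
3. *Conversely, suppose that a torsion-free $G$-structure is integrable and $-da$ is a positive $(1,1)$-form. Then its bundle of planes $P_t$ is a generalized Finsler structure of flag curvature $1$.*

We next define the free data. Let $\mathcal N$ be the space of germs along $\mathbb R\times\{0\}$ of maps $h=(h_0,h_1):\mathbb R\times\mathbb R^n\to\mathbb R\times\mathbb R^n$ of the form
$$h_0(t,v)=\sum_{j\le l}v_jv_l\,F_{jl},\qquad h_1(t,v)=\sum_{j\le k\le l}v_jv_kv_l\,F_{jkl}. \tag{2}$$
Here $F_{jl}$ (real-valued) and $F_{jkl}$ ($\mathbb R^n$-valued) are **arbitrary** convergent power series, evaluated at
$$(v_1\cos t,\dots,v_j\cos t,\ v_l\sin t,\dots,v_n\sin t).$$
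Such a series has $d$ variables when $l-j=n+1-d$. The number of scalar functions of $d$ variables is therefore
$$s_d=(d-1)\bigl(1+n(n+2-d)\bigr),\qquad 2\le d\le n+1 .$$
These are exactly the Cartan characters found in [2]. In particular, $s_{n+1}=n(n+1)$.

A *framed germ* is a germ at a point of a real-analytic, integrable, torsion-free $G$-structure, together with an adapted coframe at that point. We describe it in coordinates $q\in\mathbb C^n$, not necessarily holomorphic, in which $\eta=dq+O(|q|)$ and $dq$ is the chosen coframe at $0$. Two framed germs *agree to order $m$* if they have such descriptions with $\eta-\tilde\eta=O(|q|^{m+1})$.

Let $\mathcal K_\circ$ be Bryant's space of algebraic curvature tensors. It consists of the constant $2$-forms $i\rho+\Theta$ on $\mathbb C^n$ with values in $i\mathbb R\oplus\mathfrak{gl}(n,\mathbb R)$ such that $(i\rho+\Theta)\wedge dq=0$ and $\rho$ vanishes on each plane $e^{it}\mathbb R^n$.

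**Theorem C** (explicit form of [2, Theorem 4]).

1. *The construction $h\mapsto Q_h$ of §4 is a bijection from $\mathcal N$ to the isomorphism classes of framed germs.*
2. *For $m\ge0$, $Q_h$ and $Q_{\tilde h}$ agree to order $m+2$ if and only if the series $F$ and $\tilde F$ agree through degree $m$.*
3. *The curvature of $Q_h$ at $0$ depends only on the values $F(0)$, and gives a linear isomorphism from the space of these values onto $\mathcal K_\circ$.*

Forgetting the coframe only divides by the finite-dimensional group $G$. So, up to diffeomorphism, the structures depend on $n(n+1)$ functions of $n+1$ variables, and every tensor in $\mathcal K_\circ$ occurs. As with the Cartan–Kähler count in [2], this is a count of analytic structures.

### Previous proofs

The simplest proofs I know are Bryant's. For Theorems A and B he constructs a canonical $O(n)$-connection by successive frame reductions. He then differentiates its structure equations to show that two tensors $I_{ijk},J_{ijk}$ are totally symmetric and that a third, $R_{0ijk}$, vanishes. The converse and the generality theorem use the solutions of both Bianchi identities. The generality theorem also needs the characters of the curvature tableau, Cartan's test and the Cartan–Kähler theorem; see [3] for this method.

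Grossman [7] and Mettler [10] developed the related theory of path geometries and Segre structures, also by structure equations. Mettler identifies the torsion-free $G$-reductions of a $\beta$-integrable Segre structure with the sections of a twistor bundle that have holomorphic image.

### What is new

- Theorem A is proved directly from the Jacobi equation, with no connection or auxiliary tensor.
- Both directions of Theorem B reduce to the linear independence of four cubic monomials.
- Theorem C needs only the inverse function theorem in a Banach space and the theorems of Frobenius and Liouville. It strengthens the count in [2] to an explicit convergent normal form.

The two constructions of special examples in [2], from projective hypersurfaces and from Zoll metrics, are separate results and are not treated here.

Several ideas are borrowed. The description of curvature by Lie derivatives is Foulon's [6]; see also [5]. Continuing a real parameter to $i$ is familiar from twistor theory [11] and adapted complex structures [9]. The choice of $\phi$ in Lemma 1 imitates Chern's connection of a three-web. Equation (6) is a form of Bishop's equation [1], and the use of holomorphic discs to produce geodesics is due to LeBrun and Mason [8]. The normalization in §5 is in the spirit of Chern and Moser [4].

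## 2. The Kähler structure

### Definitions

A dot denotes the Lie derivative along $E$. A *generalized Finsler structure*, in the widest sense of [2, §2.2], is a contact form $\alpha$ together with an involutive Legendrian distribution $V$ on which
$$g(W,W')=\Omega(W,\dot W')$$
is positive definite. The form $g$ is tensorial and symmetric because $\Omega|_V=0$ and $\dot\Omega=0$.

To compare this with the classical notion, let $\pi$ be the projection to a local leaf space $M$ of $V$, and put $\iota=d\pi(E):\Sigma\to TM$. For sections $W,W'$ of $V$,
$$W\iota=-d\pi(\dot W),\qquad W'W\iota=-d\pi[W',\dot W].$$
So $\iota$ is an immersion with Hilbert form $\alpha$, and its fibres have second fundamental form $-\alpha[W',\dot W]=-g(W',W)$. Thus $g>0$ means strict convexity towards the origin.

Let $W=(W_1,\dots,W_n)$ be a local frame of $V$. Since $g$ is nondegenerate, $(W,\dot W)$ is a frame of $\ker\alpha$. Hence $\ddot W=\dot WA+WB$ for some matrices $A,B$. Replacing $W$ by $WC$, where $2\dot C=-AC$, gives the Jacobi equation
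$$\ddot W=-WR .$$
Two frames satisfying an equation of this form differ by a matrix $C$ with $\dot C=0$. The resulting endomorphism $R$ of $V$ is the *flag curvature*. In the notation of [2], take $W,\dot W$ dual to $\theta_{0k},\omega_k$ in a frame parallel along $E$; then $R=(R_{0k0l})$.

### Proof of Theorem A

Here $\ddot W=-W$. Define $J$ on $\ker\alpha$ by $JW_k=\dot W_k$ and $J\dot W_k=-W_k$. This is independent of the choice of $W$. The $(-i)$-eigenspace of $J$ is spanned by the fields $Z_k=W_k+i\dot W_k$. Since $\dot Z_k=-iZ_k$, the tensor $J$ is flow-invariant and descends to $Q$.

The time-$s$ flow pulls $W_k$ back to $\cos s\,W_k+\sin s\,\dot W_k$, and it pulls $V$ back to an involutive distribution. So, at any given point, the fields $W_k^\lambda=W_k+\lambda\dot W_k$ satisfy
$$[W_k^\lambda,W_l^\lambda]\wedge W_1^\lambda\wedge\dots\wedge W_n^\lambda=0$$
for all small real $\lambda=\tan s$. **The left side is a polynomial in $\lambda$, so it also vanishes at $\lambda=i$.**

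Thus the span of the $Z_k$ is involutive. Its projection $T^{0,1}Q$ is then involutive, so $J$ is integrable. Also $\Omega(Z_k,Z_l)=\alpha[Z_k,Z_l]=0$, so the closed form $\Omega$ has type $(1,1)$. The $J$-invariant symmetric form $\Omega(\cdot,J\cdot)$ equals $g$ on $V$ and makes $V$ orthogonal to $JV$. It is therefore a Kähler metric, namely the metric $\sum(\omega_k^2+\theta_{0k}^2)$ of [2].

Finally, send $u\in\Sigma$ to the unit $(n,0)$-form that restricts to the volume form of the oriented Lagrangian plane $J\,d\ell(V_u)$. Flowing for time $s$ rotates this plane by $e^{is}$ and multiplies the form by $e^{-ins}$. The map covers $\ell$ and has nonzero derivative along $E$, so it is an immersion. ∎

## 3. The correspondence

Take a coframe $\eta$ and any real $1$-form $a$ on $Q$. On $Q\times\mathbb R$ put
$$E=\partial_t,\qquad \alpha=dt+a,\qquad V=\ker\alpha\cap\ker\operatorname{Re}(e^{-it}\eta).$$
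Let $X_k,Y_k$ be the $t$-independent fields in $\ker\alpha$ with $\eta(X_k)=-ie_k$ and $\eta(Y_k)=e_k$. Then $V$ projects isomorphically onto $P_t$ and has the frame
$$W_k=\cos t\,X_k+\sin t\,Y_k. \tag{3}$$
Conversely, every $t$-independent frame $(\partial_t,X_k,Y_k)$ comes from a unique pair $(\eta,a)$.

**Lemma 1.** *Let $I$ be an open interval. Then $V$ is involutive on $Q\times I$ if and only if (1) holds for some $\phi$ and $da$ vanishes on every $P_t$. The form $\phi$ in (1) is determined by $\eta$ and $a$.*

*Proof.* Put $\tau=d\eta+(ia+\phi)\wedge\eta$, where $\phi$ is any real matrix of $1$-forms. On $V$ we have $dt=-a$. So the Frobenius condition says that $da$ and $\operatorname{Re}(e^{-it}\tau)$ vanish on $P_t$ for $t\in I$. This condition does not depend on $\phi$. It is analytic in $t$, so if it holds on $I$ it holds for all $t$. It remains to show that it forces $\tau=0$ for exactly one $\phi$.

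Write $\eta=\omega+i\psi$ and $\phi=\phi'+\phi''$, where $\phi'$ involves only the $\omega^k$ and $\phi''$ only the $\psi^k$. The mixed terms of $\phi\wedge\eta$ are $\phi''\wedge\omega+i\phi'\wedge\psi$. Hence exactly one $\phi$ removes all terms $\omega^k\wedge\psi^l$ from $\tau$. For this choice,
$$\tau=\tau_1(\omega,\omega)+\tau_2(\psi,\psi),\qquad \tau_1,\tau_2:\Lambda^2\mathbb R^n\to\mathbb C^n .$$
On $P_t$ we have $(\omega,\psi)=(-u\sin t,\,u\cos t)$ with $u\in\mathbb R^n$. The condition becomes
$$\cos t\sin^2t\,\operatorname{Re}\tau_1+\sin^3t\,\operatorname{Im}\tau_1+\cos^3t\,\operatorname{Re}\tau_2+\sin t\cos^2t\,\operatorname{Im}\tau_2=0 .$$
The four monomials are linearly independent, so $\tau=0$. ∎

### Proof of Theorem B

*Part 1.* Equation (1) gives
$$a\wedge\operatorname{Im}(e^{-it}\eta)=\operatorname{Re}(e^{-it}d\eta)\quad\text{on }P_t. \tag{4}$$
The $n\ge2$ components of $\operatorname{Im}(e^{-it}\eta)$ form a coframe of $P_t$. So (4) determines $a$, and Lemma 1 determines $\phi$.

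Suppose that an $n$-manifold has tangent planes $P_{t(q)}$. Differentiating $\operatorname{Re}(e^{-it}\eta)=0$ along it gives $\alpha\wedge\operatorname{Im}(e^{-it}\eta)=0$, hence $\alpha=0$. Such manifolds are therefore exactly the projections of integral manifolds of $V$. By Lemma 1, the structure is integrable if and only if $da$ vanishes on every $P_t$.

Differentiating (1) gives $(i\,da+d\phi+\phi\wedge\phi)\wedge\eta=0$. Multiply by $e^{-it}$, take the real part and restrict to $P_t$. The result is $da\wedge\operatorname{Im}(e^{-it}\eta)=0$, which forces $da|_{P_t}=0$ when $n\ge3$.

*Part 2.* In a flow box with $E=\partial_t$, the solutions of $\ddot W=-W$ have the form (3). Apply Lemma 1 and Part 1. The local structures agree, because the circle of planes $e^{is}d\ell(V_u)$ depends only on $\ell(u)$.

*Part 3.* The bundle of planes is locally $Q\times(\mathbb R/\pi\mathbb Z)$. A change of adapted coframe replaces $t$ by $t+\theta(q)$ and $a$ by $a-d\theta$, so $E,\alpha,V$ are globally defined on it. Positivity makes $\alpha$ a contact form with Reeb field $E$, and $V$ is involutive and Legendrian. Since $\eta(\dot W_k)=i\eta(W_k)$, the form $g$ is the restriction of $-da(\cdot,i\,\cdot)$ to $P_t$, so $g>0$. Finally, (3) gives $\ddot W=-W$. ∎

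## 4. From free functions to structures

**Lemma 2.** *The series $F$ in (2) are determined by $h$. A real-analytic germ $h$, $2\pi$-periodic in $t$, lies in $\mathcal N$ if and only if, for every $d$, the parts of $h_0$ and $h_1$ of degree $d$ in $v$ are homogeneous polynomials in $(\cos t,\sin t)$ of degrees $d-2$ and $d-3$ respectively. (Negative degree means zero.)*

*Proof.* Consider a monomial $v_{k_1}\cdots v_{k_d}\cos^pt\,\sin^{p'}t$ with $k_1\le\dots\le k_d$ and $p+p'=d-2$ (respectively $d-3$). Attach the cosines to the first $p$ factors and the sines to the last $p'$ factors. Two (respectively three) middle factors remain. This matches these linearly independent monomials bijectively with those in (2).

Convergence is preserved. Indeed, by Fourier expansion, the coefficients of a binary form of degree $m$ are at most $(m+1)2^m$ times its maximum modulus on the unit circle. ∎

A *loop* is an analytic map $u=(u_0,u_1):\mathbb R\to\mathbb C\times\mathbb C^n$ with $u_0(t+\pi)=u_0(t)$ and $u_1(t+\pi)=-u_1(t)$. Call it *interior* if it has no Fourier modes $e^{i\nu t}$ with $\nu\le-2$. Equivalently, $u_0$ and $e^{it}u_1$ extend holomorphically to the unit disc in the variable
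$$\lambda=e^{2it}.$$

Let $H$ multiply $e^{i\nu t}$ by $i\operatorname{sgn}\nu$ for $|\nu|\ge2$, and by $0$ for $|\nu|\le1$. Comparing coefficients shows that, for real loops $u$ and $w$,
$$u+iw\text{ is interior}\iff u-Hw\text{ has only modes }|\nu|\le1. \tag{5}$$

Fix $h\in\mathcal N$. We seek real curves $c(t)=(t,0)+u(t)$, with $u$ a small loop, such that $u+i\,h\circ c$ is interior. By (2), $h\circ c$ is a loop. By (5), the requirement is that
$$\boxed{\,c=\bigl(t+\theta,\ e^{-i(t+\theta)}q+e^{i(t+\theta)}\bar q\,\bigr)+H(h\circ c)\,} \tag{6}$$
for some $(q,\theta)\in\mathbb C^n\times\mathbb R$.

**Solving (6).** Use the Banach space of loops that are bounded and holomorphic on a thin strip $|\operatorname{Im}t|<\delta$. The operator $H$ is bounded on it, by the Laurent decomposition on an annulus. Since $h=O(|v|^2)$, the map
$$u\mapsto u-H\bigl(h((t,0)+u)\bigr)$$
is holomorphic near $0$, fixes $0$, and has derivative the identity there. It also commutes with conjugation.

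By the inverse function theorem, (6) has a unique small solution for each small $(q,\theta)$. This solution is real and depends analytically on $(q,\theta)$. Write $c(q,t)$ for the solution with $\theta=0$, so that
$$c(q,t)=(t,\ e^{-it}q+e^{it}\bar q)+O(|q|^2).$$
Since $H$ commutes with translations, the general solution is $c(q,t+\theta)$.

For a small ball $Q\subset\mathbb C^n$, the map $c:Q\times\mathbb R\to\mathbb R^{n+1}$ is a submersion. Hence $V=\ker dc$ is involutive of rank $n$.

**The distribution $V$ has a frame of the form (3).** Fix $q$. A $t$-independent vector $X$ along $\{q\}\times\mathbb R$ gives a loop $\xi(t)=dc_{(q,t)}(X)$. The linearization of (6) is uniquely solvable. So this identifies such vectors with the real loops $\xi$ in our Banach space for which $\xi+i\,dh_c(\xi)$ is interior.

If such a loop $\xi$ vanishes at $t=0$, then $\cot t\cdot\xi$ is another such loop. Indeed,
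$$\cot t=i\,\frac{\lambda+1}{\lambda-1}$$
is real for real $t$, and its only pole is cancelled by the zero of $\xi$ at $\lambda=1$.

Let $X_k$ be the $t$-independent fields that lie in $V$ at $t=0$ and satisfy $\operatorname{Im}dq(X_k)=-e_k$. Their loops $\xi_k$ vanish at $t=0$. Let $Y_k$ correspond to $-\cot t\cdot\xi_k$. These fields are analytic, and
$$dc(\cos t\,X_k+\sin t\,Y_k)=\cos t\,\xi_k-\cos t\,\xi_k=0 .$$
At $q=0$ we have $dq(X_k)=-ie_k$ and $\xi_k=(0,-2\sin t\,e_k)$, so $dq(Y_k)=e_k$. Thus $(\partial_t,X_k,Y_k)$ is a frame near $q=0$, and its coframe satisfies $\eta=dq+O(|q|)$.

By Lemma 1 and Theorem B(1), $\eta$ defines a framed germ. This is $Q_h$.

## 5. Every germ arises exactly once

Take any framed germ, with its foliation $V$ on $Q\times\mathbb R$. A *disc map* is a germ along $\{0\}\times\mathbb R$ of a real-analytic map $\Phi:Q\times\mathbb R\to\mathbb C^{n+1}$ such that:

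- $\Phi$ is constant along $V$;
- $\Phi(q,t)-(t,0)$ is an interior loop for each small $q$;
- $\Phi=\bigl(t+O(|q|),\ e^{-it}q+e^{it}\bar q+O(|q|^2)\bigr)$.

Call $\Phi$ *normal* if $\operatorname{Im}\Phi=h\circ\operatorname{Re}\Phi$ for some $h\in\mathcal N$. This $h$ is determined by $\Phi$, since $\operatorname{Re}\Phi$ is a submersion. Both notions are invariant under isomorphisms of framed germs, which lift to maps $(q,t)\mapsto(q+O(|q|^2),\,t+\theta(q))$ with $\theta(0)=0$.

**Proposition 3.** *Every framed germ has exactly one normal disc map.*

*Proof of Theorem C(1), given the proposition.* The proposition assigns an invariant $h$ to each framed germ. The germ $Q_h$ has the normal disc map $c+i\,h\circ c$, so its invariant is $h$.

Conversely, let a germ have normal disc map $\Phi$ and invariant $h$. Each curve $\operatorname{Re}\Phi(q,\cdot)$ is a small solution of (6), provided $\delta$ is small. Hence
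$$\operatorname{Re}\Phi(q,t)=c\bigl(\tilde q(q),\,t+\theta(q)\bigr),\qquad \tilde q=q+O(|q|^2),$$
with $\tilde q$ and $\theta$ analytic. The map $(q,t)\mapsto(\tilde q,t+\theta)$ matches the two foliations. So $\tilde q$ matches the circles of planes, and is an isomorphism onto $Q_h$. ∎

*Proof of Proposition 3.*

**Step 1: disc maps are given by Cauchy data.** Complexify $Q$, treating $q$ and $q'=\bar q$ as independent, and put $\mu=1/\lambda$. By (3),
$$2e^{it}W_k=(X_k+iY_k)+\lambda(X_k-iY_k).$$
Since $\partial_t=2i\lambda\partial_\lambda$, the foliation $V$ extends holomorphically to a neighbourhood of $\{0\}\times\mathbb{CP}^1$. It is tangent to the hypersurfaces $\lambda=0$ and $\lambda=\infty$. Along $\{0\}\times\mathbb{CP}^1$ it projects isomorphically onto the plane $dq+\lambda\,dq'=0$.

Let $Q_+\times\{\infty\}$ and $Q_-\times\{0\}$ be the leaves through $(0,\infty)$ and $(0,0)$. Then $Q_+$ is tangent to $\{q'=0\}$ and $Q_-$ is tangent to $\{q=0\}$. Put $T_\pm=Q_\pm\times\mathbb{CP}^1$, with coordinates $(q,\lambda)$ on $T_+$ and $(q',\lambda)$ on $T_-$.

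The manifold $T_+$ is transverse to the leaves along $\{0\}\times\{|\lambda|\le1\}$. Sliding along the leaves gives a holomorphic retraction $\pi_+$ onto $T_+$ near this disc. Likewise there is a retraction $\pi_-$ onto $T_-$ near $\{0\}\times\{|\mu|\le1\}$. Up to terms of second order in $(q,q')$,
$$q\circ\pi_+=q+\lambda q',\qquad q'\circ\pi_-=q'+\mu q. \tag{7}$$

Since $\pi_+$ preserves $\{\lambda=0\}$, the function $t\circ\pi_+-t=\frac1{2i}\log\bigl((\lambda\circ\pi_+)/\lambda\bigr)$ is holomorphic near the whole disc. It vanishes at $q=q'=0$. The same holds for $t\circ\pi_--t$.

It follows that the disc maps are exactly the maps $\Phi=D\circ\pi_+$ with
$$D=\Phi|_{T_+}=\bigl(t+A(q,\lambda),\ e^{-it}B(q,\lambda)\bigr). \tag{8}$$
Here $A=O(|q|)$ and $B=q+O(|q|^2)$ are holomorphic near $\{0\}\times\{|\lambda|\le1\}$, and are otherwise arbitrary. We regard $D$ as a local map of $\mathbb C^{n+1}$ by using the coordinates $(t,v)$ on $T_+$, where $v=e^{-it}q$.

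**Step 2: a group.** Keep the notation $q=e^{it}v$ and $\mu=e^{-2it}$. Let $\mathcal G$ be the set of germs along $\mathbb R\times\{0\}$ of maps
$$\Psi(t,v)=\bigl(t+P(q,\mu),\ e^{-it}S(q,\mu)\bigr),$$
where $P=O(|q|)$ and $S=q+O(|q|^2)$ are holomorphic near $\{0\}\times\{|\mu|\le1\}$. In the variables $(q,\mu)$, such a map reads
$$(q,\mu)\mapsto(e^{iP}S,\ e^{-2iP}\mu).$$
These are precisely the biholomorphic germs along the disc of the form $\bigl(q+O(|q|^2),\ \mu(1+O(|q|))\bigr)$. Hence $\mathcal G$ is a group.

Let $\Psi^0$ be obtained from $\Psi$ by replacing $P$ and $S$ by their values at $\mu=0$. Since every element preserves $\{\mu=0\}$, the map $\Psi\mapsto\Psi^0$ is a homomorphism $\mathcal G\to\mathcal G$. Its kernel $\mathcal G_0$ equals $\mathrm{id}+\mathcal L$, where $\mathcal L$ is the complex vector space of maps
$$\bigl(\mu P_1(q,\mu),\ e^{-it}\mu S_1(q,\mu)\bigr),\qquad P_1=O(|q|),\quad S_1=O(|q|^2).$$

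*The elements of $\mathcal L$ that are real for real $(t,v)$ are exactly those of $\mathcal N$.* Indeed, in degree $d$ in $v$, the two components have frequencies $d-2,d-4,\dots$ and $d-3,d-5,\dots$ respectively. Reality bounds these below by $-(d-2)$ and $-(d-3)$, which gives the condition of Lemma 2. Conversely, $\mathcal N\subset\mathcal L$ follows from (2) and the identities
$$v_jv_l=\mu q_jq_l,\qquad v_jv_kv_l=e^{-it}\mu q_jq_kq_l,\qquad v\cos t=\tfrac{1+\mu}2\,q,\qquad v\sin t=\tfrac{1-\mu}{2i}\,q .$$

**Step 3: $\Phi$ is normal if and only if $\bar\Phi=\Psi\circ\Phi$ for some $\Psi\in\mathcal G_0$.** If $\Phi$ is normal, take $\Psi=(\mathrm{id}-ih)\circ(\mathrm{id}+ih)^{-1}$.

Conversely, given $\Psi$, we have $\operatorname{Re}\Phi=\frac12(\mathrm{id}+\Psi)\circ\Phi$. The set $\mathcal G_0$ is both an affine space and a group. So $\frac12(\mathrm{id}+\Psi)$ has an inverse $\mathrm{id}+ih$ with $h\in\mathcal L$. Then $\operatorname{Im}\Phi=h\circ\operatorname{Re}\Phi$. As $\operatorname{Re}\Phi$ is a submersion, $h$ is real, and so $h\in\mathcal N$.

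Extend $\bar\Phi$ holomorphically and put $D'=\bar\Phi|_{T_+}$. Both $\Phi$ and $\bar\Phi$ are constant on leaves. Hence normality is equivalent to
$$D'=\Psi\circ D\quad\text{for some }\Psi\in\mathcal G_0. \tag{9}$$

**Step 4: solving (9).** Conjugation exchanges $T_+$ and $T_-$, so (8) gives
$$\bar\Phi=\bigl(t+\bar A(q',\mu),\ e^{it}\bar B(q',\mu)\bigr)\circ\pi_- ,$$
where $\bar A,\bar B$ have the conjugate Taylor coefficients.

The retraction $\pi_-$ collapses the leaf $Q_+\times\{\infty\}$ to the point $(0,\infty)$. Together with (7), this shows that on $T_+$
$$q'\circ\pi_-=\mu\,r(q,\mu),\qquad t\circ\pi_-=t+p(q,\mu),$$
with $r=q+O(|q|^2)$ and $p=O(|q|)$ holomorphic near $\{0\}\times\{|\mu|\le1\}$. Substitute these, using $\bar A=O(|q'|)$, $\bar B=q'+O(|q'|^2)$ and $e^{it}\mu=e^{-it}$. We find that $D'\in\mathcal G$ and
$$(D')^0=L:=\bigl(t+p(q,0),\ e^{-it}e^{ip(q,0)}r(q,0)\bigr).$$
**The map $L$ does not depend on $\Phi$.**

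For existence, take $D=L$, which has the form (8). Since $L^0=L$, we have $D'\circ L^{-1}\in\mathcal G_0$, so (9) holds.

For uniqueness, suppose that (9) holds. Then $D=\Psi^{-1}\circ D'$ lies in $\mathcal G$, and $D^0=L$. So the functions $A,B$ in (8) are holomorphic for $|\mu|\le1$ as well as for $|\lambda|\le1$. By Liouville's theorem they do not depend on $\lambda$. Therefore $D=D^0=L$. ∎

## 6. Jets and curvature

*Proof of Theorem C(2).* In §4, the Taylor series of $c$ in $q$ is obtained by iterating (6), and $\eta$ is obtained from it by differentiation and linear algebra. In §5, one finds $a$ from (4), integrates $V$, and composes and inverts series. Every inversion is of a series whose leading part is fixed or unipotent. So, in both constructions, each Taylor coefficient of the output is a polynomial in finitely many Taylor coefficients of the input.

Both constructions commute with the dilations $q\mapsto\varepsilon q$, $v\mapsto\varepsilon v$. These act on the data by
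$$\eta\mapsto\varepsilon^{-1}(q\mapsto\varepsilon q)^*\eta,\qquad F\mapsto\varepsilon^2F(\varepsilon\,\cdot).$$
Give the degree-$m$ coefficients of $\eta-dq$ weight $m$, and those of $F$ weight $m+2$. The polynomials above may then be taken weighted homogeneous. All weights are positive, so the coefficients of weight at most $m+2$ on either side determine those on the other. ∎

*Proof of Theorem C(3).* By the same weights, the coframe of $Q_h$ has no linear terms, and its quadratic terms are linear in the values $F(0)$. So its curvature at $0$ is linear in $F(0)$. This curvature lies in $\mathcal K_\circ$ by §3.

Suppose that it vanishes. For a torsion-free connection, in normal coordinates with a radially parallel coframe, $\eta-dq$ has no linear terms and its quadratic terms are linear in the curvature at $0$. So $\eta=dq+O(|q|^3)$ in these coordinates. Thus $Q_h$ agrees to order $2$ with the flat germ $Q_0$, and Part 2 gives $F(0)=0$. Our linear map is therefore injective. It remains to show that
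$$\dim\mathcal K_\circ\le\binom{n+1}2+n\binom{n+2}3,$$
since the right side is the number of scalar series in (2).

Let $i\rho+\Theta\in\mathcal K_\circ$. For $x,y,w\in\mathbb R^n$ put
$$b(x,y)=\rho(x,iy),\qquad \gamma(x,y,w)=\Theta(x,iy)w .$$
Because $\rho$ vanishes on all the planes $e^{it}\mathbb R^n$, the form $b$ is symmetric and determines $\rho$. Evaluate $(i\rho+\Theta)\wedge dq=0$ on $(x,x',iy)$ and on $(iy,iy',x)$. The real and imaginary parts give
$$\Theta(x,x')y=b(x,y)x'-b(x',y)x,\qquad \gamma(x,y,x')=\gamma(x',y,x),$$
$$\Theta(iy,iy')x=b(x,y)y'-b(x,y')y,\qquad \gamma(x,y,y')=\gamma(x,y',y).$$
So the tensor is determined by the symmetric form $b$ and the totally symmetric $\mathbb R^n$-valued form $\gamma$. This is the required bound. ∎

The proof also shows that every such pair $(b,\gamma)$ occurs. Two further conclusions of [2] follow.

**Finsler metrics.** The positivity in Theorem B(3) holds near $0$ exactly when $b$ is negative definite. This is a nonempty open condition on the values $F(0)$. So local analytic generalized Finsler structures of flag curvature $1$ also depend on $n(n+1)$ functions of $n+1$ variables. Their unit-speed geodesics are the solutions of (6).

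**Exotic holonomy.** Take $b$ Euclidean and $\gamma(x,x,x)=3x_1^2x_2\,e_1$. The curvature endomorphisms on the pairs $(x,x')$ span $\mathfrak{so}(n)$. The one on $(e_1,ie_2)$ is the orthogonal projection onto $\mathbb Re_1$. Together these generate $\mathfrak{gl}(n,\mathbb R)$, and the one on $(e_1,ie_1)$ adds $i\mathbb R$. Hence the full Lie algebra of $S^1\cdot GL(n,\mathbb R)$ is the holonomy algebra of a torsion-free connection.
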